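# Surrogate Assisted Semi-supervised Inference beyond the Square-Root Sparsity Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Risk models built from electronic health records are often dense and misspecified, and only a small number $n$ of records carry a verified outcome. When the dimension $p$ is much larger than $n$, existing semi-supervised confidence intervals require the outcome to be imputed with error $o(n^{-1/4})$. For a sparse imputation model this means sparsity $o(\sqrt n/\log p)$. We show that, for a broad family of designs, this barrier is caused by a single scalar: the signal that the labels cannot recover acts as one omitted Gaussian covariate. We estimate the resulting curve of coefficient vectors efficiently, up to an unknown shift of its parameter, from any imputation that is consistent at a polylogarithmic rate. With any polynomial rate, however slow, efficient $\sqrt n$-inference is possible for all contrasts orthogonal to a subspace of bounded dimension. For every contrast, the length of our interval matches a local lower bound up to an arbitrarily slowly diverging factor. The results cover locally dependent covariates, Gaussian copulas, Lipschitz images of Gaussian vectors, and log-concave covariates.

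## 1 Introduction

Electronic health records (EHR) and linked biobanks allow disease risk to be modeled with thousands of clinical and genetic predictors $X$. The disease status $Y$ must usually be established by chart review, so it is known for only $n$ patients. Surrogates $S$, such as diagnostic codes, are recorded along with $X$ for a much larger number $N$. The risk model is typically dense, and at best an approximation.

Hou, Guo and Cai (2021), henceforth HGC, showed that confidence intervals can still be obtained in this setting. Their surrogate assisted semi-supervised (SAS) procedure imputes $Y$ from $(X,S)$ with a sparse model, fits the risk model to the imputed outcomes, and corrects the bias in one step. The remaining bias is quadratic in the imputation error, so the imputation model may have only $o(\sqrt n/\log p)$ nonzero coefficients. This is a severe limit. In their application $n=271$ and $p=260$, so $\sqrt n/\log p$ is about 3. Moreover, if the logistic risk model holds and $S$ is independent of $X$ given $Y$, then by Bayes' rule the imputation model contains every slope of the risk model. We therefore ask what inference is possible when the imputation converges slowly.

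In supervised linear regression, the square-root sparsity condition is necessary when the design is unknown (Cai and Guo, 2017). It can be removed for a known Gaussian design (Javanmard and Montanari, 2018; Bellec and Zhang, 2022). A nonlinear link creates a further quadratic bias, and debiasing methods for generalized linear models retain conditions of square-root type (van de Geer et al., 2014; Guo et al., 2021; Liang and Tan, 2025). A separate line of work uses the fact that, under Gaussian designs, the slopes are proportional to the least squares slopes (Brillinger, 1982; Li and Duan, 1989; Erdogdu et al., 2016). On this basis, Chen, Liu and Mukherjee (2024) obtain $\sqrt n$-consistent estimators without sparsity. They assume a correct model, $p\asymp n$, and either Gaussian covariates or independent components with delocalized coefficients. Kong and Valiant (2018) use related moment estimators for signal strength.

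In the semi-supervised setting, prediction-powered inference permits arbitrary imputations for low-dimensional targets (Angelopoulos et al., 2023). High-dimensional results, such as those of Chen and Zhang (2023) and Ying et al. (2026), concern linear or sparse target models. For a dense misspecified logistic model with $p\gg n$, we know of no earlier $\sqrt n$-inference result that passes the $n^{-1/4}$ requirement.

Our procedure first uses a small fraction of the labels to learn the remaining signal along the directions in which the design is not Gaussian. We prove that these directions form a set of polylogarithmic Gaussian width, so this takes few labels even when $p\gg n$. What remains behaves like an omitted Gaussian covariate, whose effect is the classical noncollapsibility of logistic regression (Gail et al., 1984). We put such a covariate into the fit and then debias. Its strength is the only quantity that cannot be learned at a nearly parametric rate. The sensitivity of a contrast to this strength determines the optimal interval length. The price, relative to HGC, is a condition on the law of $X$, and we show that some such condition is necessary.

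Section 2 defines the parameters, Section 3 gives the procedure, and Section 4 states the guarantees and lower bounds. All proofs are in the Supplementary Material.

## 2 Settings and Notations

Let $Y\in[0,1]$, $X=(1,X_1,\dots,X_p)^\top$, $S\in\mathbb R^q$ and $W=(X,S)$. We observe $n$ independent copies $\mathscr L$ of $(Y,W)$ and, independently, $N$ copies $\mathscr U$ of $W$. With $G(z)=\log(1+e^z)$ and $g=G'$, the risk model parameter $\beta_0$ solves
$$
E\{Xg(\beta_0^\top X)\}=\mu,\qquad \mu=E(XY).
$$
We do not assume that the logistic model holds or that $\beta_0$ is sparse. The target is $x^\top\beta_0$ for a given unit vector $x$. Taking $x=x_{\rm new}/|x_{\rm new}|$, rescaling and applying $g$ gives an interval for the risk $g(x_{\rm new}^\top\beta_0)$.

Let $Z\sim N(0,1)$ be independent of all else, and put $g_t(z)=Eg(z+\sqrt t Z)$. Define
$$
M_t(b)=E\{Xg_t(b^\top X)\},\qquad H_t(b)=E\{XX^\top g_t'(b^\top X)\},
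$$
$$
k_t(b)=E\{Xg_t''(b^\top X)\},\qquad c_t(b)=Eg_t'(b^\top X).
$$
The *noncollapsibility path* $\beta(r)$ is defined for $r\ge 0$ by
$$
M_{t(r)}\{\beta(r)\}=\mu,\qquad t(r)\,c_{t(r)}\{\beta(r)\}^2=r. \tag{1}
$$
Thus $\beta(r)$ would be the coefficient of $X$ if the model also contained a covariate $Z$, independent of $X$, with $E(ZY)=\sqrt r$. In particular $\beta(0)=\beta_0$. Lemma 1 shows that the path exists and is smooth on a fixed interval $[0,r_0]$. The sensitivity of a contrast is
$$
B_x(w)=\sup_{0\le r\le w}\big|x^\top\{\beta(r)-\beta_0\}\big|.
$$

We measure non-Gaussianity by the remainder in Stein's identity. With $\Sigma=E(XX^\top)$, put
$$
R_h(F)=E\{h^\top X\,F(X)\}-h^\top\Sigma\, E\nabla F(X),\qquad \|h\|_*=\sup_{F\in\mathcal F}|R_h(F)|.
$$
The class $\mathcal F$ consists of the functions $F(z)=g_t^{(j)}(b^\top z)P(z)$ with $0\le j\le3$, $|b|\le\bar K$ and $0\le t\le\bar K$, where $P$ is a product of at most two linear forms with unit coefficient vectors. Here $\bar K$ is a sufficiently large constant, depending only on $K$ in Assumption 1. The *Stein width* of the design is $\omega_*=E\|\mathbf Z\|_*$, where $\mathbf Z\sim N(0,I_{p+1})$.

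**Notations.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $|h|_A^2=h^\top Ah$. The average over $\mathscr U$ is $E_N$, and a hat on $\Sigma,M,H,k$ or $c$ means that $E$ is replaced by $E_N$. Constants $C,c$ depend only on the constants in the assumptions. We take $p\ge2$. Limits are along arbitrary sequences of laws satisfying the assumptions, so the conclusions are uniform.

## 3 Methodology

### 3.1 Estimation of the Path

Let $\ell\to\infty$ as slowly as desired. Split $\mathscr L$ into parts $\mathscr L_0,\mathscr L_1,\mathscr L_2$ of size $n_1=\lceil n/\ell\rceil$ and a remainder $\mathscr L_3$. Train an imputation $\hat f(W)\in[0,1]$ by any method on $\mathscr L_0$ or on external data. Put
$$
\hat\mu=E_N\{X\hat f(W)\},\qquad \xi_i=\hat\Sigma^{-1}X_i\{Y_i-\hat f(W_i)\},
$$
and let $\bar\xi_j$ be the mean of the $\xi_i$ over $\mathscr L_j$. The procedure uses a seminorm $\|\cdot\|_\diamond$ and a number $\omega$, specified in Section 4.1.

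In Step (i), we correct the imputed moments. With $\lambda=\ell\omega/\sqrt n$, set
$$
\hat h=\arg\min\big\{|h|_{\hat\Sigma}:\ \|\bar\xi_1-h\|_\diamond+|\hat\mu^\top(\bar\xi_1-h)|\le\lambda\big\},\qquad \nu=\hat\mu+\hat\Sigma\hat h. \tag{2}
$$

In Step (ii), we fit the risk model with a synthetic Gaussian covariate. For a trial value $\tau\ge0$, let $\hat\kappa=\nu^\top(\bar\xi_2-\hat h)$ and $\hat r=(\tau+2\hat\kappa)_+$. Solve the convex problem
$$
(\hat b,\hat\sigma)=\arg\min_{b,\sigma}\ E_NE_Z\,G(b^\top X+\sigma Z)-b^\top\nu-\sigma\sqrt{\hat r}. \tag{3}
$$

In Step (iii), we debias. Evaluating $\hat H,\hat k,\hat c$ at $\hat b$ and $\hat t=\hat\sigma^2$, set
$$
\hat\beta(\tau)=\hat b+\hat H^{-1}\Big\{\hat\Sigma(\bar\xi_3-\hat h)-\frac{\tau-\hat r}{2\hat c^2}\,\hat k\Big\}. \tag{4}
$$

The ideal trial value is the squared length of the signal left after Step (i):
$$
\tau_0=|D|_{\hat\Sigma}^2,\qquad D=\hat\Sigma^{-1}v-\hat h,\qquad v=E[X\{Y-\hat f(W)\}\mid\hat f].
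$$
It is unknown, and it is the same for all contrasts.

### 3.2 Inference for Individual Prediction

Let $\delta\in(0,1]$ be a known bound on $|v|_{\Sigma^{-1}}$. We estimate $\tau_0$ by a U-statistic of the kind used for explained variance by Dicker (2014),
$$
\hat\tau=\frac1{n_1(n_1-1)}\sum_{i\ne j\in\mathscr L_2}(\xi_i-\hat h)^\top\hat\Sigma(\xi_j-\hat h),
$$
and put
$$
w_1=\ell^2\Big(\frac{\sqrt p}{n}+\frac\delta{\sqrt n}\Big),\qquad w=2\min(\delta^2,w_1),\qquad \tau_+=\min\{2\delta^2,(\hat\tau+w_1)_+\}.
$$
With probability tending to one, $\tau_0\in[\tau_+-w,\tau_+]$. We extrapolate the estimated path over this range.

Fix an integer $L\ge0$. Let $\hat\pi$ be the polynomial of degree at most $L$ with $\hat\pi(j)=x^\top\hat\beta(\tau_++jw)$ for $j=0,\dots,L$. Let $\hat V$ be the sample variance of $x^\top\hat H^{-1}\hat\Sigma\xi_i$ over $\mathscr L_3$, with $\hat H$ computed at $\tau_+$. The interval is
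$$
\mathrm{CI}=\Big[\min_{[-1,0]}\hat\pi-z_{\alpha/2}\sqrt{\hat V/n},\ \ \max_{[-1,0]}\hat\pi+z_{\alpha/2}\sqrt{\hat V/n}\Big], \tag{5}
$$
where $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.

## 4 Theory

Section 4.1 gives the assumptions. Sections 4.2 and 4.3 treat estimation and inference, and Section 4.4 treats optimality.

### 4.1 Assumptions

**Assumption 1.** For a constant $K$, we have $\sup_{|u|=1}\|u^\top X\|_{\psi_2}\le K$, $\Sigma\succeq K^{-1}I$ and $|\beta_0|\le K$.

**Assumption 2.** The seminorm $\|\cdot\|_\diamond$ is fixed or computed from $\mathscr U$. For deterministic $\delta\le1$, $\omega\ge1$ and $\epsilon'\ge0$, the following hold with probability tending to one.

a) $|v|_{\Sigma^{-1}}\le\delta$.

b) $E_{\mathbf Z}\|\mathbf Z\|_\diamond\le\omega$, and $\|h\|_*\le C\|h\|_\diamond+\epsilon'|h|$ for all $h$.

The quantity $|v|_{\Sigma^{-1}}$ is the $L_2$ norm of the linear projection of $Y-\hat f$ on $X$. Hence part a) always holds with $\delta=1$. It also holds if $\|\hat f-\bar f\|_{L_2}\le\delta$ for some $\bar f$ with $E[X\{Y-\bar f(W)\}]=0$. Both $E(Y\mid W)$ and the possibly misspecified imputation model of HGC satisfy this moment condition.

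Part b) is useful when $\omega$ is small. The next result shows that it is small for several large classes of designs.

**Proposition 1 (Stein width).** *Under Assumption 1, the following hold for $(X_1,\dots,X_p)$.*

a) *If the coordinates have a dependency graph of bounded degree, then $\|h\|_*\le C(\|h\|_\infty+|h^\top EX|)$, and so $\omega_*\le C\sqrt{\log p}$.*

b) *If $X_j=\psi_j(Z_j')$, where the $\psi_j$ are measurable with $|\psi_j|\le K$ and $Z'$ is centered Gaussian with covariance eigenvalues in $[K^{-1},K]$, then $\omega_*\le C\sqrt{\log p}$.*

c) *If the vector is a $K$-Lipschitz function of a standard Gaussian vector of any dimension, then $\omega_*\le C\sqrt{\log p}$.*

d) *If the vector is log-concave, then $\omega_*\le C\log^{5/2}p$.*

e) *For any design with $p\log^8N=o(N)$, a seminorm computed from $\mathscr U$ satisfies Assumption 2b with $\omega=\omega_*+1$ and $\epsilon'=2\log^4N\sqrt{p/N}$.*

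Cases a) and b) allow discrete covariates, such as genotypes in linkage disequilibrium. In case a) one can take $\|h\|_\diamond=\|h\|_\infty+|h^\top E_NX|$ and $\epsilon'=\sqrt{p\log N/N}$ without knowing the graph. Then (2) is a quadratic program. The seminorm in e) needs no knowledge of the design class, but we do not claim that it can be computed in polynomial time.

### 4.2 Expansion of the Estimated Path

Define
$$
\epsilon=\sqrt{p\log N/N},\qquad a=\lambda+\epsilon+\epsilon'\delta,\qquad u_0=H_0(\beta_0)^{-1}x,
$$
$$
\mathcal Z_x=\frac1{|\mathscr L_3|}\sum_{i\in\mathscr L_3}u_0^\top\big[X_i\{Y_i-\hat f(W_i)\}-v\big].
$$

**Theorem 1 (The barrier is one scalar).** *Suppose Assumptions 1 and 2 hold and $a\to0$. Let $\tau$ be independent of $\mathscr L_3$, given the other data, and suppose $0\le\tau-\tau_0\le\min(r_0,\delta)$ with probability tending to one. Then, for every unit vector $x$,*
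$$
x^\top\hat\beta(\tau)=x^\top\beta(\tau-\tau_0)+\mathcal Z_x+O_p\{a(\delta+a)+N^{-1/2}\}. \tag{6}
$$

The remainder of the usual one-step estimator has order $\delta^2$. With ample unlabeled data and $\delta\ge\lambda$, the remainder in (6) has order $\delta\ell\omega/\sqrt n$. For $\omega\asymp\sqrt{\log p}$ and $\ell$ slow enough, it is negligible as soon as $\delta=o(1/\sqrt{\log p})$. The rest of the second and higher order bias, for all contrasts, is the displacement $\tau-\tau_0$ along the path.

The theorem is also informative with no consistent imputation. Taking $\delta=1$ gives $x^\top\{\hat\beta(\tau_0)-\beta_0\}=O_p(a)$, with no assumption on the law of $Y$ given $W$ beyond Assumption 1. The number of labels needed for this error to vanish is only polylogarithmic in $p$.

### 4.3 $\sqrt n$-inference

Let $V_x=\mathrm{Var}[u_0^\top X\{Y-\hat f(W)\}\mid\hat f]$. If $\hat f\to E(Y\mid W)$ in $L_2$, then
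$$
V_x=E\{(u_0^\top X)^2\,\mathrm{Var}(Y\mid W)\}+o_p(1).
$$
This is the efficiency bound of HGC (Proposition 2) in the limit $n/N\to0$.

**Theorem 2 (Inference).** *Suppose Assumptions 1 and 2 hold, $V_x\ge c$ with probability tending to one, and*
$$
a(\delta+a)=o(n^{-1/2}),\qquad \ell^2\delta\to0,\qquad n/N\to0. \tag{7}
$$
*If $w^{L+1}=o(n^{-1/2})$, then $P(x^\top\beta_0\in\mathrm{CI})\ge1-\alpha-o(1)$ and*
$$
\mathrm{length}(\mathrm{CI})\le2z_{\alpha/2}\sqrt{V_x/n}+C_LB_x(w)+o_p(n^{-1/2}).
$$

Let $\Pi_L$ be the orthogonal projection on the span of $\beta'(0),\dots,\beta^{(L)}(0)$. Its rank is at most $L$.

**Corollary 1 (Efficiency).** *Suppose the conditions of Theorem 2 up to (7) hold. In each of the following cases,*
$$
\sqrt{n/V_x}\;x^\top\{\hat\beta(\tau_+)-\beta_0\}\to N(0,1)
$$
*in distribution, and (5) is a valid interval of length $\{2+o_p(1)\}z_{\alpha/2}\sqrt{V_x/n}$.*

a) *$\delta\le n^{-\gamma}$ for a fixed $\gamma>0$, $L=\lfloor1/(4\gamma)\rfloor$, and $w|\Pi_Lx|=o(n^{-1/2})$. The last condition holds in particular if $\Pi_Lx=0$.*

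b) *$\ell^4p=o(n)$, $L=0$, and $x$ is arbitrary.*

To compare with HGC, use their Lasso imputation with sparsity $s$, under their conditions on $W$. We may take $\delta^2=\ell^2s\log(p+q)/n$. In case a) of Proposition 1, condition (7) holds for slow enough $\ell$ if $N\gg n$ and
$$
s\log(p+q)\log p=o(n),\qquad N\gg p\log N\,\{\sqrt n+s\log(p+q)\}.
$$
For dense $\beta_0$ and $u_0$, the second requirement is that of HGC, with $\log N$ in place of $\log p$. The first replaces their $s\log(p+q)=o(\sqrt n)$. Theorem 2 then gives the following picture.

| $s\log(p+q)$ | Efficient $\sqrt n$-inference holds for |
|---|---|
| $o(n^{1/2})$ | all contrasts (the range of HGC) |
| $o(n^{3/4})$ | all contrasts orthogonal to one direction |
| $o(n^{1-1/(2L+2)})$ | all contrasts orthogonal to $L$ directions |

The interval adapts to these directions, which need not be known. Few coefficients can be strongly affected, since the path is Lipschitz:
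$$
\sum_jB_{e_j}(w)^2\le w\int_0^w|\beta'(r)|^2dr\le Cw^2. \tag{8}
$$

### 4.4 Optimality

We next show that the term $B_x$ is unavoidable, for each contrast and at each law. Put
$$
\Lambda=\min(\delta^2,\sqrt p/n).
$$
Let $P_0$ satisfy Assumption 1, with $Y$ binary and $f_0=E(Y\mid W)$. Let $\mathcal P_\delta$ consist of the laws with binary $Y$ that have the same distribution of $W$ as $P_0$, a regression function within $\delta$ of $f_0$ in $L_2$, and a risk model parameter of norm at most $K+1$. With $\hat f=f_0$, Assumption 2a holds throughout $\mathcal P_\delta$.

**Theorem 3 (Local lower bound).** *Suppose $E\{f_0(1-f_0)XX^\top\}\succeq K^{-1}I$, $1+\omega_*=o(p^{1/4})$, $n^{-1/2}\le\delta\le1$ and $\alpha<1/3$. Let $I$ be any interval for the contrast $x$ with asymptotic coverage at least $1-\alpha$ uniformly over $\mathcal P_\delta$. It may use $f_0$ and the exact law of $W$. Then, for a constant $c=c(K,\alpha)>0$,*
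$$
P_0\big[\mathrm{length}(I)\ge c\{n^{-1/2}+B_x(c\Lambda)\}\big]\ge1-3\alpha-o(1).
$$
*Conversely, under the conditions of Theorem 2, the length of (5) is $O_p[\ell^{2L}\{n^{-1/2}+B_x(c\Lambda)\}]$.*

Since $\ell$ may diverge arbitrarily slowly, $n^{-1/2}+B_x(c\Lambda)$ is the optimal order of length when the imputation is known only through its $L_2$ error.

Our last result shows that exact sparsity does not remove the exceptional direction, and that the condition on the design cannot be dropped. Let $V_1,\dots,V_m$ be independent random signs and $Z^{(1)},\dots,Z^{(m)}$ independent $N(0,I_{p_1})$ vectors. Let $X$ consist of the intercept, the $V_j$, and the blocks $X^{(j)}=(1+\vartheta V_j)^{1/2}Z^{(j)}$. Let $S$ be independent of $(X,Y)$.

**Proposition 2.** *Consider correctly specified logistic models with this known design, $|\beta_0|\le2$, and at most $s+2$ nonzero coefficients. Suppose $1\le s\le\sqrt{p_1}$ and $\varrho=s\log(1+p_1/s^2)/n\to0$.*

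a) *If $\vartheta=0$, the minimax absolute error for the intercept is at least $c\varrho$.*

b) *If $\vartheta=1/2$, the minimax absolute error for the coefficient of each $V_j$ is at least $c\varrho$.*

In a) the covariates are independent. Thus, for $s\le p_1^{1/2-c}$, the sparsity order in HGC cannot be improved for all contrasts at once, even with unlimited unlabeled data. In b) the design still satisfies Assumption 1, but arbitrarily many orthogonal contrasts suffer the full barrier, in contrast to (8).

# Supplementary Material

Appendix A proves the main results. It uses Lemmas 1–4 of Appendix B and the existing results (E1)–(E5) of Appendix C. For vectors, $O(\cdot)$ refers to the Euclidean norm. We often use $\|h\|_*\le C|h|$, which follows from Assumption 1.

## A Proofs of Main Results

### A1 Proof of Theorem 1

We condition on $\hat f$. The $O(\cdot)$ bounds hold on an event of probability tending to one. Part 1 controls Step (i), Part 2 locates the solution of (3), and Part 3 expands (4).

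**Part 1: The corrected moments.** Put $h_0=\hat\Sigma^{-1}v$. Given $\mathscr U$, the vector $\sqrt{n_1}(\bar\xi_1-h_0)$ is centered and sub-Gaussian with bounded norm. By (E1),
$$
E\big\{\|\bar\xi_1-h_0\|_\diamond+|\hat\mu^\top(\bar\xi_1-h_0)|\ \big|\ \mathscr U\big\}\le C\omega/\sqrt{n_1}=o(\lambda).
$$
So $h_0$ is feasible in (2), and $D=h_0-\hat h$ satisfies $\|D\|_\diamond+|\hat\mu^\top D|\le2\lambda$. Since $\hat h$ is the point of least norm in a convex set containing $h_0$, we have $\hat h^\top\hat\Sigma D\ge0$. Writing $\kappa=\nu^\top D$, we obtain
$$
\|D\|_*\le Ca,\qquad \tau_0\le|h_0|_{\hat\Sigma}^2\le2\delta^2,\qquad \kappa\ge-2\lambda,\qquad \mu-\nu=\Sigma D+O(\epsilon). \tag{9}
$$
The last relation uses $\mu=E(X\hat f)+\hat\Sigma h_0$ and Lemma 2.

Next, $\hat\kappa-\kappa=O_p(n_1^{-1/2})=o_p(\lambda)$. As $\tau+2\kappa\ge-4\lambda$ and $\tau\le3\delta$, it follows that
$$
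\hat r=\tau+2\kappa+O(\lambda)=O(\delta+a). \tag{10}
$$

**Part 2: An approximate solution of (3).** Put $r=\tau-\tau_0$, $\beta^*=\beta(r)$, $t^*=t(r)$ and $c^*=c_{t^*}(\beta^*)$. Then $c^*\ge c$. Consider
$$
\tilde b=\beta^*-D/c^*,\qquad \tilde t=\hat r/c^{*2}.
$$
These quantities are bounded in terms of $K$ alone. We fix $\bar K$ so large that Lemma 3 applies to any two points within distance one of $(\tilde b,\tilde t)$ or $(\beta^*,t^*)$.

For $F(z)=g_{t^*}(\beta^{*\top}z)$ we have $R_D(F)=D^\top\mu-c^*D^\top\Sigma\beta^*$. Hence (9) gives
$$
c^*D^\top\Sigma\beta^*=D^\top\mu+O(a)=\kappa+\tau_0+O(a).
$$
Combining this with (10) and $|D|_\Sigma^2=\tau_0+O(\epsilon\delta^2)$,
$$
c^{*2}\big(\tilde t+|\tilde b|_\Sigma^2-t^*-|\beta^*|_\Sigma^2\big)=\hat r-r-2c^*D^\top\Sigma\beta^*+|D|_\Sigma^2=O(a).
$$
So Lemma 3 applies from $(\tilde b,\tilde t)$ to $(\beta^*,t^*)$ with $\eta=O(a)$. Its part a) yields
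$$
c_{\tilde t}(\tilde b)=c^*+O(a),\qquad M_{\tilde t}(\tilde b)=\mu-\Sigma D+O(a)=\nu+O(a).
$$

By Gaussian integration by parts, the gradient of the objective in (3) is
$$
\big(\hat M_{\sigma^2}(b)-\nu,\ \ \sigma\hat c_{\sigma^2}(b)-\sqrt{\hat r}\big).
$$
By Lemma 2, this is $O(a)$ at $(\tilde b,\tilde t^{1/2})$, and the objective is strongly convex on the unit ball around that point. Thus the minimizer exists, and
$$
|\hat b-\tilde b|+|\hat t-\tilde t|+|\hat c-c^*|=O(a),\qquad \hat M_{\hat t}(\hat b)=\nu,\qquad \hat t=\hat r/\hat c^2. \tag{11}
$$

**Part 3: Second order expansion.** Put $\Delta=\beta^*-\hat b$ and $\mathcal E=a(\delta+a)$. By (11), $\Delta=D/c^*+O(a)$, and Lemma 3 applies from $(\hat b,\hat t)$ to $(\beta^*,t^*)$ with $\eta=O(a)$. Also $|\Delta|_\Sigma^2=\tau_0/c^{*2}+O(\mathcal E)$ and $t^*=r/c^{*2}$, so
$$
t^*-\hat t+|\Delta|_\Sigma^2=(\tau-\hat r)/\hat c^2+O(\mathcal E).
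$$
Both $\Delta$ and $\tau-\hat r$ are $O(\delta+a)$. Lemmas 3b and 2 therefore give
$$
\mu-M_{\hat t}(\hat b)=\hat H\Delta+\frac{\tau-\hat r}{2\hat c^2}\hat k+O(\mathcal E).
$$
Substitute this into (4), using $\hat\Sigma\hat h=\hat M_{\hat t}(\hat b)-\hat\mu$ and $\mu=E(X\hat f)+v$:
$$
\hat\beta(\tau)-\beta^*=\hat H^{-1}\Big[\hat\Sigma\bar\xi_3-v+(E_N-E)\big\{X\hat f-Xg_{\hat t}(\hat b^\top X)\big\}\Big]+O(\mathcal E).
$$

We have $|\hat b-\beta_0|+\hat t=O(\delta+a)$, so $\hat H^{-1}x=u_0+O(\delta+a)$. This vector does not depend on $\mathscr L_3$. The labeled term in direction $x$ is thus $\mathcal Z_x+O_p\{(\delta+a)/\sqrt n\}$.

The unlabeled term is $O(\epsilon)$ by Lemma 2, and so are its derivatives in $(b,t)$. Replacing $(\hat H^{-1}x,\hat b,\hat t)$ by $(u_0,\beta_0,0)$ in it costs $O\{\epsilon(\delta+a)\}$. What remains is a centered average of a fixed function, which is $O_p(N^{-1/2})$. This proves (6). ∎

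### A2 Proof of Theorem 2 and Corollary 1

Given $\mathscr L_0,\mathscr L_1$ and $\mathscr U$, the statistic $\hat\tau$ is unbiased for $\tau_0$. The $\xi_i$ have covariance of bounded norm, so the Hoeffding decomposition bounds the variance of $\hat\tau$ by $C(\delta^2/n_1+p/n_1^2)=o(w_1^2)$. With (9), this shows that $r_+=\tau_+-\tau_0$ lies in $[0,w]$ with probability tending to one.

Since $w\le2\delta^2$ and $\delta\to0$, Theorem 1 applies at all $L+1$ nodes. Let $\pi$ be the Taylor polynomial of degree $L$ of $x^\top\beta(r)$ at zero. By Lemma 1, its error on $[0,(L+1)w]$ is $O(w^{L+1})=o(n^{-1/2})$. Interpolation at fixed nodes reproduces polynomials of degree $L$ and is a bounded linear operation. Therefore
$$
\sup_{-1\le y\le0}|\hat\pi(y)-\pi(r_++yw)-\mathcal Z_x|=o_p(n^{-1/2}).
$$
At $y=-r_+/w$ this gives $\hat\pi(y)=x^\top\beta_0+\mathcal Z_x+o_p(n^{-1/2})$.

Lyapunov's theorem gives $\sqrt{n/V_x}\,\mathcal Z_x\to N(0,1)$. Bounded fourth moments and $\hat H^{-1}x=u_0+o_p(1)$ give $\hat V=V_x+o_p(1)$. Coverage follows.

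For the length, all norms on polynomials of degree at most $L$ are equivalent. After rescaling by $w$, this gives
$$
\sup_{|r|\le w}|\pi(r)-\pi(0)|\le C_L\sup_{0\le r\le w}|\pi(r)-\pi(0)|\le C_LB_x(w)+o(n^{-1/2}).
$$
This proves Theorem 2.

In case a) of the corollary, $2\gamma(L+1)>1/2$, so $w^{L+1}=o(n^{-1/2})$. Taylor's theorem gives $B_x(w)\le C_L(w|\Pi_Lx|+w^{L+1})$. In case b), $w=o(n^{-1/2})$. In both cases $B_x(w)=o(n^{-1/2})$, and the claims follow from Theorems 1 and 2. ∎

### A3 Proof of Theorem 3

Let $\phi=f_0(1-f_0)$, and let $P_h$ have regression function $f_0+\phi\sin(h^\top X)\in[0,1]$. Write $\beta_h$ for its risk model parameter. Under $P_h$,
$$
E(XY)=\mu+\Sigma D_h,\qquad D_h=\Sigma^{-1}E\{X\phi\sin(h^\top X)\}.
$$
The map $h\mapsto D_h$ is odd and $C$-Lipschitz. Also $\Sigma D_h=E(\phi XX^\top)h+O(|h|^3)$, so $|D_h|\ge c|h|$ for small $|h|$.

**Part 1: A random perturbation moves the parameter along the path.** Fix $r\le c_1\Lambda$, with $c_1$ a small constant. Take $h=\varsigma\mathbf Z/\sqrt{p+1}$. By continuity, there is $\varsigma\le C\sqrt r$ with $E|D_h|_\Sigma=\sqrt r$.

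By (E2), $D_h$ is centered and sub-Gaussian with norm at most $C\varsigma/\sqrt p$. Put $c^*=c_{t(r)}\{\beta(r)\}$. By (E1) and (E2), each of
$$
\|D_h\|_*,\qquad \beta(r)^\top\Sigma D_h,\qquad x^\top D_h,\qquad |D_h|_\Sigma^2-r
$$
is $O_p\{(1+\omega_*)\varsigma/\sqrt p\}$. Since $\varsigma^2\le C\sqrt p/n$, this is $o_p(n^{-1/2})$.

Apply Lemma 3a from $(\beta(r),t(r))$ to $(\beta(r)+D_h/c^*,0)$. As $t(r)=r/c^{*2}$, we have $\eta=o_p(n^{-1/2})$, and so
$$
M_0\{\beta(r)+D_h/c^*\}=\mu+\Sigma D_h+o_p(n^{-1/2}).
$$
By strong convexity (Lemma 1), $\beta_h=\beta(r)+D_h/c^*+o_p(n^{-1/2})$. Hence
$$
x^\top\beta_h=x^\top\beta(r)+o_p(n^{-1/2}). \tag{12}
$$
For small $c_1$, we also have $P_h\in\mathcal P_\delta$ with probability tending to one.

**Part 2: The perturbation cannot be detected.** For one labeled observation, the likelihood ratios of $P_h$ and $P_{h'}$ with respect to $P_0$ have inner product $1+\mathcal K(h,h')$, where
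$$
\mathcal K(h,h')=E\{\phi\sin(h^\top X)\sin(h'^\top X)\}.
$$
This is odd and $C|h'|$-Lipschitz in $h$. Unlabeled data have the same law under every $P_h$. By (E2), the chi-square divergence of the mixture from $P_0$ satisfies
$$
1+\chi^2\le Ee^{n\mathcal K(h,h')}\le E\exp(Cn^2\varsigma^2|h'|^2/p)\le\exp(Cn^2\varsigma^4/p)\le e^{Cc_1^2},
$$
where $h'$ is an independent copy of $h$. Choose $c_1$ so that the total variation distance is at most $\alpha$.

By (12), with $P_0$-probability at least $1-3\alpha-o(1)$, the interval $I$ contains $x^\top\beta_0$ and a point within $o(n^{-1/2})$ of $x^\top\beta(r)$. Choosing the maximizing $r$ gives length at least $B_x(c_1\Lambda)-o(n^{-1/2})$.

For the deterministic choice $h=c_1u_0/\sqrt n$, we again have $1+\chi^2\le e^{Cc_1^2}$. Moreover,
$$
x^\top(\beta_h-\beta_0)=u_0^\top\Sigma D_h+O(1/n)\ge c/\sqrt n.
$$
The better of the two alternatives gives the lower bound.

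**Part 3: The converse.** We have $w\le2\ell^2\Lambda+o(n^{-1/2})$, and the path is Lipschitz. For $A\ge1$, the supremum of the absolute value of a polynomial of degree $L$ on $[0,Ay]$ is at most $C_LA^L$ times that on $[0,y]$. Apply this to $\pi-\pi(0)$ from Section A2. We obtain $B_x(w)\le C_L\ell^{2L}\{B_x(c\Lambda)+n^{-1/2}\}$, and Theorem 2 finishes the proof. ∎

### A4 Proof of Proposition 1

Let $\Gamma=\mathrm{Cov}(X)$ and $R_h^\circ(F)=\mathrm{Cov}(h^\top X,F)-h^\top\Gamma E\nabla F$. Then
$$
R_h(F)-R_h^\circ(F)=(h^\top EX)\{EF-(EX)^\top E\nabla F\}=O(|h^\top EX|).
$$
So it suffices in a)–d) to bound $R^\circ$, which does not involve the intercept coordinate of $h$.

Fix $F\in\mathcal F$, with index $b$ and linear factors $u,u'$ (zero if absent). Put $Q(z)=(1+|u^\top z|)(1+|u'^\top z|)$ and $\alpha_j=|b_j|+|u_j|+|u_j'|$, so that $\sum_j\alpha_j^2\le C$. Direct differentiation gives
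$$
\nabla F=\sum_{l=1}^3y_l\varphi_l,\qquad |y_l|\le C,\qquad |\varphi_l|+|\nabla\varphi_l|\le CQ,\qquad |\partial_j\partial_kF|\le C\alpha_j\alpha_kQ, \tag{13}
$$
with fixed vectors $y_l$ and scalar functions $\varphi_l$.

**Part a).** In a dependency graph, disjoint sets of coordinates with no edge between them are independent. Let $\mathcal N_j$ be the closed neighborhood of $j$, and let $\bar\alpha_j$ be the sum of the $\alpha_k$ over vertices within distance two of $j$. Write $\tilde X=X-EX$. Let $X^{[A]}$ be $X$ with the coordinates in $A$ replaced by their means.

Since $X_j$ is independent of $X^{[\mathcal N_j]}$, Taylor's theorem and (13) give
$$
\mathrm{Cov}(X_j,F)=E\big[\tilde X_j\{F(X)-F(X^{[\mathcal N_j]})\}\big]=\sum_{k\in\mathcal N_j}E\{\tilde X_j\tilde X_k\partial_kF(X)\}+O(\bar\alpha_j^2).
$$
Likewise, $\tilde X_j\tilde X_k$ is independent of $X^{[\mathcal N_j\cup\mathcal N_k]}$, so $\mathrm{Cov}\{\tilde X_j\tilde X_k,\partial_kF(X)\}=O(\bar\alpha_j^2)$. As $\Gamma_{jk}=0$ for $k\notin\mathcal N_j$, we get $|R_{e_j}^\circ(F)|\le C\bar\alpha_j^2$. Bounded degree gives $\sum_j\bar\alpha_j^2\le C$. Hence $|R_h^\circ(F)|\le C\|h\|_\infty$.

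**Part c).** Let $\zeta$ be the Gaussian vector, and let $U=V$ be the centered covariate vector. Take $T=\int_0^\infty\nabla P_sV\,ds$ from (E4), so that $\|T\|\le K$. In the notation of Lemma 4, the chain rule gives
$$
R_h^\circ(F)=E\{h^\top(\Xi-E\Xi)\nabla F(X)\}. \tag{14}
$$
By (13), the functions $\varphi_l(X)$ have bounded norm in $\mathcal H$. Lemma 4 with $A=1$ gives the claim.

**Part d).** We may assume that the density is smooth and positive. Indeed, add a small independent Gaussian vector; each $R_h^\circ(F)$ converges as its variance tends to zero, and Fatou's lemma transfers the bound.

Let $\zeta=(X_1,\dots,X_p)$, and let $C_P\ge1$ bound its Poincaré constant. Put
$$
s_0=C_P\log p,\qquad V=\zeta-E\zeta,\qquad U=V-P_{s_0}V,\qquad T=\int_0^{s_0}\nabla P_sV\,ds.
$$
By (E4), $U$ is 2-Lipschitz, $\|T\|\le s_0$, and $\|h^\top P_{s_0}V\|_{L_2}\le C|h|/p$. So (14) holds up to $O(|h|/p)$. Lemma 4 with $A=2s_0$ gives $\omega_*\le CC_P\log^{3/2}p$, and (E5) gives the claim.

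**Part b).** Write $Z'=z+\varsigma\eta$, where $\varsigma^2=1/K$, $z=\Omega\zeta$ with $\|\Omega\|^2\le K$, and $\zeta,\eta$ are independent standard Gaussian vectors. Let $E_z$ denote expectation given $z$. For any function $\Psi$ of $X$,
$$
\partial_{z_j}E_z\Psi=E_z(\eta_j\Psi)/\varsigma,\qquad |\nabla_zE_z\Psi|^2\le E_z\Psi^2/\varsigma^2,
$$
the latter by Bessel's inequality. Hence $m_j(z_j)=E_zX_j$ and $s_j(z_j)=\mathrm{Var}_zX_j$ are $C$-Lipschitz, and the $\bar\varphi_l=E_z\varphi_l(X)$ have bounded norm in $\mathcal H$.

Given $z$, the $X_j$ are independent and bounded. Let $\chi_j$ be either $X_j-m_j$ or $\eta_j/\varsigma$. Expanding $F$ in its $j$th coordinate gives
$$
E_z(\chi_jF)=E_z(\chi_jX_j)\,E_z\partial_jF+O(\alpha_j^2E_zQ). \tag{15}
$$

Apply Lemma 4 to $U=V=(m_j-Em_j)_j$, with $T$ as in part c). Put $T'=T\Omega^\top$, so that $\Xi=T'\mathrm{diag}(m_j')$. The law of total covariance gives
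$$
\mathrm{Cov}(h^\top X,F)=\sum_jh_jE\{(X_j-m_j)F\}+E(h^\top T'\nabla_zE_zF),
$$
and also $\Gamma=E\,\mathrm{diag}(s_j)+E\Xi$. Using (15) in both terms,
$$
R_h^\circ(F)=\sum_lE\{h^\top(\Xi-E\Xi)y_l\bar\varphi_l\}+\sum_l\mathrm{Cov}\Big(\sum_jh_jy_{lj}s_j,\ \bar\varphi_l\Big)+O\Big(\|h\|_\infty+\max_j\|h^\top T'e_j\|_{L_2}\Big).
$$
Lemma 4 controls the first sum. The second is $O(\|h\|_\infty)$ by the Gaussian Poincaré inequality. Each map $h\mapsto\|h^\top T'e_j\|_{L_2}$ is $C$-Lipschitz and has Gaussian mean at most $(E|T'e_j|^2)^{1/2}\le C$. By (E2), their maximum has Gaussian mean at most $C\sqrt{\log p}$.

**Part e).** For unit $h$, estimate $R_h(F)$ by replacing $\Sigma$ with $\hat\Sigma$ and $E$ with $E_N$, and by clipping $h^\top X$, $u^\top X$ and $u'^\top X$ at $\pm\log N$. The clipping bias is $O(1/N)$. The summands are bounded by $C\log^3N$ and depend on $O(p)$ parameters. By Hoeffding's inequality and the net argument of Lemma 2, the estimates $\hat R_h(F)$ have uniform error at most $\epsilon'/2$ with probability tending to one.

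Consider the seminorms that are at least $\sup_F|\hat R_h(F)|-\epsilon'/2$ for all unit $h$. Choose one whose Gaussian mean is within one of the infimum. The choice can be made measurably from a countable dense family of polyhedral norms. Since $\|\cdot\|_*$ satisfies the constraint, the chosen seminorm has Gaussian mean at most $\omega_*+1$. The constraint also gives $\|h\|_*\le\|h\|_\diamond+\epsilon'|h|$. ∎

### A5 Proof of Proposition 2

We use the sparse mixture argument of Baraud (2002). Under the null law, $P(Y=1\mid X)=g(1)$. Define $\mathsf a(t)$ by $g_t\{\mathsf a(t)\}=g(1)$. Then $\mathsf a(t)=1+\mathsf a_1t+O(t^2)$, where $\mathsf a_1=-g''(1)/\{2g'(1)\}>0$.

Fix $j$ and put $t=c_1\varrho$. Let $h\in\mathbb R^{p_1}$ equal $\sqrt{t/s}$ on a uniformly random set $J$ of size $s$, and zero elsewhere. The alternative is
$$
P(Y=1\mid X)=g\big[\mathsf a\{t(1+\vartheta V_j)\}+h^\top X^{(j)}\big].
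$$
Since $V_j$ is binary, this is a logistic model with at most $s+2$ nonzero coefficients. Its intercept is $1+\mathsf a_1t+O(t^2)$, and its coefficient of $V_j$ is $\vartheta\mathsf a_1t+O(t^2)$. Neither depends on $J$.

Given $V_j$, the alternative regression function has mean $g(1)$. By Gaussian interpolation, two such functions have conditional covariance between $0$ and $Ct|J\cap J'|/s$. Bounding the hypergeometric moment generating function by the binomial one,
$$
1+\chi^2\le Ee^{Cnt|J\cap J'|/s}\le\exp\Big\{\frac{s^2}{p_1}\big(e^{Cnt/s}-1\big)\Big\}\le e^{Cc_1}
$$
whenever $Cc_1\le1$. For small $c_1$, Le Cam's two-point inequality proves both claims. ∎

## B Auxiliary Results

Assumption 1 is in force in Lemmas 1–3.

**Lemma 1 (The path).** *The function $EG(b^\top X+\sigma Z)$ is strongly convex on each bounded set, with a modulus depending only on $K$ and the radius. There is $r_0=r_0(K)>0$ such that (1) has a unique solution for $0\le r\le r_0$. Each derivative of $(\beta(r),t(r))$ is bounded by a constant depending only on $K$ and its order.*

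*Proof.* Let $Q$ be a linear form in $(X,Z)$ with unit coefficient vector. Then $EQ^2\ge c$ and $EQ^4\le C$. By the Cauchy–Schwarz inequality, at least half of $EQ^2$ comes from the event $|b^\top X+\sigma Z|\le C'$, for a large constant $C'$. On this event $g'$ is bounded below. This proves strong convexity.

With $t=\sigma^2$, equations (1) are the stationarity conditions of $EG(b^\top X+\sigma Z)-b^\top\mu-\sigma\sqrt r$. Its gradient at $(\beta_0,0)$ has norm $\sqrt r$. So for small $r$ it has a unique minimizer, within $C\sqrt r$ of that point.

Since $\partial_tg_t=g_t''/2$, every derivative of the map $(b,t)\mapsto(M_t(b),tc_t(b)^2)$ is a multilinear form of bounded norm near $(\beta_0,0)$. The Jacobian at $(\beta_0,0)$ is block triangular, with diagonal blocks $H_0(\beta_0)$ and $c_0(\beta_0)^2$. Its inverse is therefore bounded on a fixed neighborhood. The implicit function theorem gives the derivative bounds for $r>0$, and they extend to $r=0$ by continuity. ∎

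**Lemma 2 (Unlabeled averages).** *Suppose $\epsilon\to0$. With probability tending to one, $\|\hat\Sigma-\Sigma\|+|\hat\mu-E(X\hat f)|\le C\epsilon$, and*
$$
\big\|(E_N-E)\{XX^\top g_t^{(j)}(b^\top X)\}\big\|\le C\epsilon,\qquad 0\le j\le3,
$$
*uniformly over $(b,t)$ in any set of fixed radius. Consequently $\hat M,\hat H,\hat k,\hat c$ have uniform error $O(\epsilon)$, and the objective in (3) is strongly convex on such sets.*

*Proof.* The bound for $\hat\mu$ follows from Markov's inequality. For fixed $(u,b,t)$ with $|u|=1$, the variable $(u^\top X)^2g_t^{(j)}(b^\top X)$ is sub-exponential with bounded norm. Apply Bernstein's inequality on a net of mesh $N^{-3}$, which has $\exp(Cp\log N)$ points. With probability tending to one, $\max_i|X_i|\le C\sqrt N$, so the averages are $CN^{3/2}$-Lipschitz in $(u,b,t)$. The bound thus extends off the net. The same argument covers $\hat\Sigma$.

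Since $X$ contains an intercept, the matrix bound implies the vector and scalar bounds. The Hessian in (3) has blocks $\hat H$, $\sigma\hat k$ and $\hat c+\sigma^2E_Ng'''_{\sigma^2}(b^\top X)$. It is therefore within $O(\epsilon)$ of the Hessian in Lemma 1. ∎

**Lemma 3 (Gaussian replacement).** *Let $|b|,|b'|\le\bar K$, $t,t'\ge0$ and $\Delta=b'-b$, with $t+t'+|\Delta|_\Sigma^2\le\bar K$. Put*
$$
e=t+|b|_\Sigma^2-t'-|b'|_\Sigma^2,\qquad \eta=\|\Delta\|_*+|e|.
$$
*Then*

a) $|M_{t'}(b')-M_t(b)-c_t(b)\Sigma\Delta|+|c_{t'}(b')-c_t(b)|\le C\eta$;

b) $\big|M_{t'}(b')-M_t(b)-H_t(b)\Delta-\tfrac12k_t(b)(t'-t+|\Delta|_\Sigma^2)\big|\le C\eta(|\Delta|+\eta)$.

*Proof.* For $0\le s\le1$, set
$$
b_s=b+s\Delta,\qquad t_s=(1-s)t+st'+s(1-s)|\Delta|_\Sigma^2\in[0,\bar K].
$$
Then $\dot t_s=-e-2b_s^\top\Sigma\Delta$ and $\dot t_0=t'-t+|\Delta|_\Sigma^2$. Write $c(s)$ and $k(s)$ for the values of $c$ and $k$ at $(b_s,t_s)$.

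Fix a unit vector $u$. Put $\psi(s)=u^\top M_{t_s}(b_s)$ and $F_s(z)=u^\top z\,g'_{t_s}(b_s^\top z)$. The heat equation and the definition of $R_\Delta$ give
$$
\psi'(s)=E\{\Delta^\top XF_s(X)\}+\tfrac12\dot t_s\,u^\top k(s)=R_\Delta(F_s)+c(s)\,u^\top\Sigma\Delta-\tfrac e2\,u^\top k(s), \tag{16}
$$
$$
c'(s)=R_\Delta\{g''_{t_s}(b_s^\top\,\cdot)\}-\tfrac e2\,Eg'''_{t_s}(b_s^\top X)=O(\eta).
$$
Integrating these two identities proves a).

For b), differentiate the last expression in (16). We have
$$
\partial_sF_s(z)=(u^\top z)(\Delta^\top z)\,g''_{t_s}(b_s^\top z)+\tfrac12\dot t_s\,u^\top z\,g'''_{t_s}(b_s^\top z).
$$
Both terms are multiples of members of $\mathcal F$, so $|R_\Delta(\partial_sF_s)|\le\|\Delta\|_*(|\Delta|+|\dot t_s|)$. Also $|\dot t_s|+|k'(s)|\le C(|\Delta|+|e|)$. Hence $|\psi''(s)|\le C\eta(|\Delta|+\eta)$. By the first equality in (16), the vector in b) has inner product $\psi(1)-\psi(0)-\psi'(0)$ with $u$. This proves b). ∎

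The last lemma combines a Stein kernel (see Courtade et al., 2019) with the noncommutative Khintchine inequality (E3). The idea of measuring complexity by the Gaussian width of a set of gradients is due to Eldan (2018).

For a random vector $\zeta$, let $\mathcal H$ be the completion of the bounded Lipschitz functions under the norm $(E\varphi^2+E|\nabla\varphi|^2)^{1/2}$. For a vector-valued function, $\nabla$ denotes the Jacobian.

**Lemma 4 (Width bound).** *Let $\zeta$ have Poincaré constant at most $A$, where $A\ge1$. Let $U,V$ be centered $C$-Lipschitz functions of $\zeta$ with values in $\mathbb R^p$ and covariance matrices of norm at most $C$. Suppose a matrix field $T$ satisfies $\|T\|\le CA$ and $E(U\varphi)=E(T\nabla\varphi)$ for all $\varphi\in\mathcal H$. Put $\Xi=T(\nabla V)^\top$. Then $E\Xi=E(UV^\top)$, and for $\mathbf Z\sim N(0,I_p)$,*
$$
E_{\mathbf Z}\sup_{|y|\le1,\ \|\varphi\|_{\mathcal H}\le1}\big|E_\zeta\{\mathbf Z^\top(\Xi-E\Xi)y\,\varphi\}\big|\le CA\sqrt{\log p}.
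$$

*Proof.* The identity follows by taking $\varphi=V_j$.

Define operators $\mathsf M_i:\mathcal H\to\mathbb R^p$ by $(\mathsf M_i\varphi)_j=E\{(\Xi-E\Xi)_{ij}\varphi\}$. The supremum is $\|\sum_i\mathbf Z_i\mathsf M_i\|$. All the $\mathsf M_i$ vanish on a common subspace of codimension at most $p^2$, so they can be regarded as $p\times p^2$ matrices. By (E3), it suffices to bound the two variance terms there by $CA^2$.

For unit $y$, since $\|\varphi\|_{L_2}\le\|\varphi\|_{\mathcal H}$,
$$
\sum_i\|\mathsf M_i^\top y\|_{\mathcal H}^2\le E|(\Xi-E\Xi)y|^2\le CA^2.
$$

For the other term, let $\varphi$ be bounded and Lipschitz with $\|\varphi\|_{\mathcal H}\le1$. Then
$$
\Big(\sum_i|\mathsf M_i\varphi|^2\Big)^{1/2}=\sup_{\|\mathsf B\|_F=1}E\{\langle\mathsf B,\Xi-E\Xi\rangle\varphi\},
$$
where $\|\cdot\|_F$ is the Frobenius norm. Apply the defining identity of $T$, in coordinate $i$, to $(\mathsf BV)_i\varphi$ and sum over $i$. Together with $E\Xi=E(UV^\top)$, this gives
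$$
E\{\langle\mathsf B,\Xi-E\Xi\rangle\varphi\}=\mathrm{Cov}(U^\top\mathsf BV,\varphi)-E\{(\mathsf BV)^\top T\nabla\varphi\}.
$$
Bounded covariances give $E|\mathsf BV|^2+E|\mathsf B^\top U|^2\le C$. So the last term is at most $CA$ in absolute value. The Poincaré inequality gives
$$
\mathrm{Var}(U^\top\mathsf BV)\le CA\,\big(E|\mathsf BV|^2+E|\mathsf B^\top U|^2\big)\le CA.
$$
Thus $\sum_i|\mathsf M_i\varphi|^2\le CA^2$, and the bound extends to the unit ball of $\mathcal H$ by density. ∎

## C Statements of Existing Results

**(E1)** If a centered random vector $\xi$ satisfies $\|u^\top\xi\|_{\psi_2}\le\varsigma|u|$ for all $u$, then $E\|\xi\|_\circ\le C\varsigma E\|\mathbf Z\|_\circ$ for every seminorm $\|\cdot\|_\circ$. This is Talagrand's comparison theorem (Vershynin, 2018, Corollary 8.6.3).

**(E2)** If $\varphi$ is $\varsigma$-Lipschitz, then $E\exp[y\{\varphi(\mathbf Z)-E\varphi(\mathbf Z)\}]\le e^{y^2\varsigma^2/2}$ for all real $y$ (Bakry et al., 2014, Chapter 5).

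**(E3)** For $d_1\times d_2$ matrices $\mathsf M_i$, let $\mathsf v=\max(\|\sum_i\mathsf M_i\mathsf M_i^\top\|,\|\sum_i\mathsf M_i^\top\mathsf M_i\|)$. Then $E\|\sum_i\mathbf Z_i\mathsf M_i\|\le\{2\mathsf v\log(d_1+d_2)\}^{1/2}$ (Tropp, 2015, Theorem 4.1.1).

**(E4)** Let $P_s$ be the Langevin semigroup of a smooth positive log-concave density with Poincaré constant $C_P$. For Lipschitz $\psi$ and $\varphi\in\mathcal H$,
$$
E\{(\psi-P_{s_0}\psi)\varphi\}=\int_0^{s_0}E(\nabla P_s\psi\cdot\nabla\varphi)\,ds.
$$
Also $\mathrm{Lip}(P_s\psi)\le\mathrm{Lip}(\psi)$ and $\|P_s\psi-E\psi\|_{L_2}\le e^{-s/C_P}\|\psi-E\psi\|_{L_2}$. For the standard Gaussian law, $C_P=1$ and $\mathrm{Lip}(P_s\psi)\le e^{-s}\mathrm{Lip}(\psi)$ (Bakry et al., 2014, Chapters 3 and 4).

**(E5)** A log-concave law on $\mathbb R^p$ with covariance $\Gamma$ has $C_P\le C\|\Gamma\|\log p$ (Klartag, 2023). The dimension-free bound presented by Bizeul, Klartag and Lehec (2026) would lower the exponent in Proposition 1d to $3/2$; we do not rely on it.
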